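\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}

\title{A short construction of the SRB measure for skew products\\ near the Berger-Carrasco example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Obata's theorem on dissipative skew products close to the Berger-Carrasco example: such a map has a unique SRB measure, which is hyperbolic and Bernoulli, and has full basin and full support. The proof applies to every $C^2$ skew product in a neighborhood of the example. It rests on one estimate: on average along stable arcs of the base, the fiber maps contract a negative Sobolev norm. For the standard map with a random phase this is a computation with Fourier series. It passes to the deterministic system because a diffeomorphism close to the identity at most doubles the squared norm.
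\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a diffeomorphism $f$ of a closed manifold does not preserve volume, Birkhoff's theorem says nothing about the orbit of a point chosen at random. One then looks for invariant probability measures $\mu$ whose \textbf{basin}
\[
\mathcal B(\mu)=\Big\{q:\ \frac1n\sum_{j=0}^{n-1}\delta_{f^j(q)}\to\mu\Big\}
\]
has positive volume. These are the \textbf{physical} measures. The main examples are the ergodic measures which are \textbf{hyperbolic} (no Lyapunov exponent vanishes) and \textbf{SRB} (there is a positive exponent, and the conditional measures on Pesin unstable manifolds are absolutely continuous). They are hard to construct when no dominated splitting separates the expanding directions from the contracting ones. Obata \cite{O2} obtained them for open sets of skew products of this kind, by perturbing an example of Berger and Carrasco \cite{BC}. The purpose of this paper is to give a simple proof of his main theorem.

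\subsection*{The example and statement of the results}

Let $m$ be the normalized Lebesgue measure on $\T^2=\R^2/2\pi\Z^2$, and let $\Leb=m\times m$. Fix a hyperbolic matrix $A\in SL(2,\Z)$. Given $N\in\N$, write $\tau(\theta)$ for the first coordinate of $A^N\theta$, and put
\[
S_t(x,y)=(2x-y+N\sin x+t,\ x),\qquad f_N(p,\theta)=\big(S_{\tau(\theta)}(p),\ A^{2N}\theta\big).
\]
Thus $S_0$ is the standard map and $f_N:\T^2\times\T^2\to\T^2\times\T^2$ is the Berger-Carrasco example. We denote by $\mathrm{Sk}^2(\T^2\times\T^2)$ the space of $C^2$-diffeomorphisms of the form
\[
g(p,\theta)=(g_\theta(p),T\theta),
\]
and we write $g^n_\theta=g_{T^{n-1}\theta}\circ\dots\circ g_\theta$.

\begin{maintheorem}\label{thm.A}
For every large $N$, the map $f_N$ has a $C^2$-neighborhood $\mathcal U_N$ in $\mathrm{Sk}^2(\T^2\times\T^2)$ in which every map $g$ has exactly one SRB measure $\mu$. Moreover:
\begin{enumerate}
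\item $\mu$ is hyperbolic and Bernoulli;
\item $\Leb(\mathcal B(\mu))=1$;
\item $\mathrm{supp}(\mu)=\T^4$.
\end{enumerate}
\end{maintheorem}

This contains Theorem A of \cite{O2}, which has the same conclusions for the $C^{2+\alpha}$ maps in an open and dense subset of $\mathcal U_N$.

We now state the estimate behind Theorem \ref{thm.A}. It concerns both functions and covectors, and it is convenient to treat them together. An \textbf{object} $\xi$ is either a function in $L^2(\T^2)$ or a nonzero covector at some point of $\T^2$. A diffeomorphism $h$ of $\T^2$ acts on objects by pull-back: $h^*\xi=\xi\circ h$ for a function, and $h^*\xi=\xi\circ Dh(h^{-1}p)$ for a covector at $p$. Put $W(0,0)=0$ and $W(k,l)=(N^2k^2+l^2)^{-1/12}$ for $(k,l)\neq(0,0)$. Define
\[
V(\xi)=\sum_{(k,l)\in\Z^2}W(k,l)\,|\hat\xi(k,l)|^2\quad\text{for a function},\qquad V(k\,dx+l\,dy)=W(k,l)\quad\text{for a covector}.
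\]
On functions modulo constants, $V$ is the square of a norm equivalent to that of $H^{-1/12}$.

For $g$ close to $f_N$ the base map $T$ is Anosov. A \textbf{stable arc} is an arc $\gamma$ in a stable leaf of $T$, and $d\theta$ denotes arc length on it. The strong stable foliation of $g$ defines holonomies $H_{\theta,\theta'}:\T^2\to\T^2$, from the fiber over $\theta\in\gamma$ to the fiber over $\theta'\in\gamma$. A family of objects $(\xi_\theta)_{\theta\in\gamma}$ is \textbf{$s$-invariant} if $\xi_\theta=H_{\theta,\theta'}^*\xi_{\theta'}$ for all $\theta,\theta'\in\gamma$.

\begin{maintheorem}\label{thm.B}
There is a constant $C_0$, depending only on $A$, such that the following holds with $\kappa=C_0N^{-1/6}$ when $N$ is large and $\mathcal U_N$ is small. For each $g\in\mathcal U_N$ there is $K>0$ such that
\[
\int_\gamma V\big((g^n_{T^{-n}\theta})^*\xi_\theta\big)\,d\theta\le K\kappa^n\,V(\xi_{\theta_0})
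\]
for every stable arc $\gamma$ of length at most $1$, every $s$-invariant family $(\xi_\theta)_{\theta\in\gamma}$, every $\theta_0\in\gamma$ and every $n\ge0$.
\end{maintheorem}

\subsection*{Discussion of earlier work and strategy of the proof}

Obata's proof goes through a classification of $u$-Gibbs measures. It uses the invariance principle, the measure rigidity theorem of Brown and Rodriguez Hertz \cite{BRH}, and an adaptation of their exponential drift argument. The exceptional measures are then removed by perturbation, using \cite{HS}. Uniqueness, the Bernoulli property and full support require separate estimates on Pesin manifolds, which come from \cite{O1}.

A second proof of existence and uniqueness was given recently by Carrasco, Obata, Saghin and Yang \cite{COSY}, as an application of a general theory. They study projective $u$-Gibbs measures, prove large deviation bounds, construct uniform Pesin blocks, and verify a version of the effective hyperbolicity condition of \cite{CDP}. For uniqueness near $f_N$ they also use the ergodicity of $f_N$ \cite{O1} and a result from \cite{LTTY}. Their theorem covers all $C^2$-small perturbations and gives exponential mixing. In particular, the removal of the density and $C^{2+\alpha}$ assumptions is due to them, and what is new here is the proof.

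We use none of these tools. The argument has three steps.
\begin{itemize}
\item \emph{A random phase.} Averaging over $t$ removes the interference between Fourier modes, and a direct computation shows that $S_t^*$ contracts a variant of $V$, on average, by a factor $CN^{-1/6}$.
\item \emph{The deterministic system.} As $\theta$ runs along a stable arc, the phase $t=\tau(T^{-1}\theta)$ turns many times around the circle. The map that one has to apply differs from $S_t$ by diffeomorphisms $h$ close to the identity. The operator $h^*$ is not close to the identity in norm, but we only need the inequality $V(h^*\xi)\le2V(\xi)$. Bounded losses are absorbed by $N^{-1/6}$, and Theorem \ref{thm.B} follows.
\item \emph{The measure.} Theorem \ref{thm.B} for indicator functions gives an invariant measure $\mu$ with the following zero-one law: if $Z$ is an invariant union of strong stable leaves, then $\mu(Z)=\Leb(Z)\in\{0,1\}$. So Lebesgue almost every point has the statistics and the exponents of $\mu$. These exponents are nonzero by Theorem \ref{thm.B} for covectors.
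\end{itemize}
Beyond standard facts about Anosov and partially hyperbolic maps, we quote only two classical theorems of Pesin theory. They are stated in Section \ref{sec.pesin}.

Several of these ideas come from random dynamics. Decay in negative Sobolev spaces for random diffeomorphisms was proved with pseudodifferential operators by Bedrossian, Flynn and Punshon-Smith \cite{BFP} and by DeWitt and Dolgopyat \cite{DD}. Dissipative perturbations of random systems are studied in \cite{BLOR,DD}. The closest precedent for our first step is the work of Blumenthal and Cooperman \cite{BlC}. They average the Fourier mass over the phase of a strong shear and obtain contraction in a weighted negative Sobolev norm; Proposition \ref{prop.random} for functions is a version of their estimate. For the growth of tangent vectors under random standard maps, see \cite{BXY,LS}. Averaging along strong leaves in place of noise, and the time reversal used in Lemma \ref{lem.exponents}, are from \cite{BC}. Taking the quotient by local stable leaves goes back to Sinai and Bowen \cite{Si,Bo}.

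\subsection*{Further remarks and a question}

We do not reprove the classification of $u$-Gibbs measures in \cite{O2}, which has independent interest. The proof below shows that Theorem \ref{thm.A} does not need it. The skew product structure allows us to apply Fubini's theorem along the center foliation, which for a general perturbation need not be absolutely continuous.

\begin{question}
Is there an analogue of Theorem \ref{thm.B} that gives an equally short construction of the SRB measures of \cite{COSY} for perturbations of $f_N$ which are not skew products?
\end{question}

\subsection*{Organization of the paper}

Section \ref{sec.prelim} fixes the neighborhood $\mathcal U_N$ and collects the background. In Section \ref{sec.A} we deduce Theorem \ref{thm.A} from Theorem \ref{thm.B}. Section \ref{sec.random} treats the random phase, and Section \ref{sec.B} proves Theorem \ref{thm.B}. The appendix contains an estimate for the holonomies.

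\section{Preliminaries}\label{sec.prelim}

Throughout, $N$ is large. The letter $C$ denotes constants that depend only on $A$, and $K$ denotes constants that may also depend on $N$ and $g$. Both may change from line to line. The $C^{3/2}$-norm is the $C^1$-norm plus the $\frac12$-H\"older constant of the derivative.

\subsection{The neighborhood and the holonomies}

Let $\lambda\in(0,1)$ be the modulus of the contracting eigenvalue of $A$, and let $b$ be the modulus of the first coordinate of a corresponding unit eigenvector. Since this vector has irrational slope, $0<b\le1$. The map $f_N$ is partially hyperbolic, with splitting $E^{ss}\oplus E^c\oplus E^{uu}$ and $E^c$ tangent to the fibers $\T^2\times\{\theta\}$. We choose $\mathcal U_N$ so that the same is true of every $g\in\mathcal U_N$, and so that:
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} $T$ is Anosov, and $T^{-1}$ stretches stable vectors by factors between $\frac12\lambda^{-2N}$ and $2\lambda^{-2N}$;
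\item\label{U2} the Jacobians of $T$ and $g_\theta$ lie in $[\frac12,2]$, and the first and second derivatives of $g_\theta^{\pm1}$ are bounded by $2N$;
\item\label{U3} $\|S_{\tau(\theta)}^{-1}\circ g_\theta-\id\|_{C^{3/2}}\le\lambda^N$ for every $\theta$;
\item\label{U4} when $\theta$ moves with unit speed along a stable arc, $g_\theta$ moves with speed at most $2\lambda^N$ in the $C^1$-norm, and $\tau(T^{-1}\theta)$ moves with speed between $\frac12b\lambda^{-N}$ and $2b\lambda^{-N}$.
\end{enumerate}
For $f_N$ these bounds are strict; the two speeds in \ref{U4} equal $b\lambda^N$ and $b\lambda^{-N}$. They persist in a $C^2$-neighborhood because the stable direction depends continuously on $T$.

Each strong stable leaf of $g$ projects diffeomorphically onto a stable leaf of $T$. The holonomy is defined by saying that the leaf through $(p,\theta)$ consists of the points $(H_{\theta,\theta'}(p),\theta')$. Hence
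\begin{equation}\label{eq.equivariance}
H_{\theta',\theta''}\circ H_{\theta,\theta'}=H_{\theta,\theta''},\qquad g^n_{\theta'}\circ H_{\theta,\theta'}=H_{T^n\theta,T^n\theta'}\circ g^n_\theta .
\end{equation}
In particular, if $(\xi_\theta)$ is $s$-invariant over $\gamma$, then $\big((g^n_\theta)^*\xi_{T^n\theta}\big)$ is $s$-invariant over $T^{-n}\gamma$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem.holonomy}
If $\theta$ and $\theta'$ are joined by a stable arc of length $d\le2$, then $\|H_{\theta,\theta'}-\id\|_{C^{3/2}}\le\lambda^{N/3}d^{1/2}$.
\end{lemma}

We will also use the absolute continuity of the strong unstable foliation in the following form: a Borel set which meets every strong unstable leaf in a set of zero length is null for $\Leb$ and for every SRB measure (see \cite[Chapter 11]{BDV}).

\subsection{The Anosov map on the base}

The following facts are classical \cite{AW,Si,Bo}. The map $T$ has a unique SRB measure $\nu$, which is mixing and has full support. It has a Markov partition into small rectangles $R_1,\dots,R_r$, each a topological disc bounded by two stable and two unstable arcs. Let $\Omega$ be the union of their interiors. It is partitioned into \textbf{plaques}, the open stable arcs that cross a rectangle, and we may assume that they have length at most $1$. Then:
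\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $m(\Omega)=\nu(\Omega)=1$, and for all but countably many plaques $\gamma$, each $T^n\gamma$ with $n\ge0$ lies in a plaque;
\item\label{T2} the conditional measures of $m$ on plaques have densities at most $K$ with respect to arc length;
\item\label{T3} $K^{-1}m(F)\le\nu(F)\le K\,m(F)$ for every Borel union of plaques $F$.
\end{enumerate}

Choose an unstable side $I_i$ of each $R_i$, and let $Y$ be the disjoint union of the sets $\T^2\times I_i$. Sliding along strong stable leaves over the plaques defines a continuous map $\Pi:\T^2\times\Omega\to Y$. We call a set \textbf{saturated} if it is the preimage under $\Pi$ of a Borel set. For $E\subset\T^4$ we write $E_\theta=\{p:(p,\theta)\in E\}$.

\subsection{Pesin theory and SRB measures}\label{sec.pesin}

Let $f$ be a $C^2$-diffeomorphism of a closed manifold and let $\mu$ be an ergodic measure. A point $q$ is \textbf{regular for $\mu$} if it belongs to $\mathcal B(\mu)$ and has the same exponents as $\mu$. By this we mean that, for each $i$, the $i$-th singular value of $Df^n(q)$ has an exponential growth rate as $n\to+\infty$, equal to the $i$-th Lyapunov exponent of $\mu$.

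\begin{theorem}[Tsujii \cite{Ts}]\label{thm.tsujii}
If $\mu$ is ergodic and hyperbolic, and its regular points form a set of positive volume, then the conditional measures of $\mu$ on unstable manifolds are absolutely continuous.
\end{theorem}

\begin{theorem}[{\cite{Le,PS}, see also \cite[Theorem 2.3]{CLP}}]\label{thm.ledrappier}
A hyperbolic SRB measure of $f$ is a countable convex combination of ergodic SRB measures, each of which is physical. If it is ergodic for $f^k$ for every $k\ge1$, then it is Bernoulli.
\end{theorem}

\subsection{The effect of a diffeomorphism on $V$}

Consider the norm $|v|_N=(v_1^2/N^2+v_2^2)^{1/2}$ on $\R^2$. Its dual norm is $(N^2k^2+l^2)^{1/2}$. For a function $u$ on $\T^2$ let
\begin{equation}\label{eq.gagliardo}
[u]^2:=\sum_{(k,l)\neq(0,0)}\frac{|\hat u(k,l)|^2}{W(k,l)}=\frac1{cN}\int_{\T^2}\int_{\R^2}\frac{|u(p+v)-u(p)|^2}{|v|_N^{13/6}}\,dv\,dm(p),
\end{equation}
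where $c=\int_{\R^2}|e^{iv_1}-1|^2|v|^{-13/6}dv$. This familiar identity follows from Parseval's formula in $p$ and a linear change of variables in $v$. For a function $\xi$ we have, by duality,
\begin{equation}\label{eq.duality}
V(\xi)^{1/2}=\sup\Big\{\Big|\int\xi u\,dm\Big|:\ \int u\,dm=0,\ [u]\le1\Big\}.
\end{equation}
Note that $[u]\le K\|u\|_{C^1}$. Since $W\le1$ on $\Z^2$, we also have $V(\xi)\le\|\xi\|_{L^2}^2$, and $\|u\|_{L^2}\le[u]$ when $u$ has mean zero.

\begin{lemma}\label{lem.distortion}
Let $\xi$ be an object.
\begin{enumerate}[label=(\alph*)]
\item If $\|h-\id\|_{C^{3/2}}\le N^{-2}$, then $V(h^*\xi)\le2V(\xi)$.
\item $K^{-1}V(\xi)\le V(S_0^*\xi)\le KV(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be any $C^{3/2}$-diffeomorphism of $\T^2$. Let $L$ be the Lipschitz constant of a lift of $h^{-1}$ for $|\cdot|_N$, let $J=|\det Dh|$, and let $\delta$ be the $\frac12$-H\"older constant of $1/J$. For a covector, $V(h^*\xi)\le L^{1/6}V(\xi)$.

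Now let $\xi$ be a function and take $u$ as in \eqref{eq.duality}. Then $\int(\xi\circ h)u\,dm=\int\xi\tilde u\,dm$, where $\tilde u=(u/J)\circ h^{-1}$ has mean zero. Changing variables in both $p$ and $p+v$ in \eqref{eq.gagliardo} gives $[\tilde u]\le L^{13/12}\|J\|_\infty[u/J]$. Also
\[
|(u/J)(p+v)-(u/J)(p)|\le\|1/J\|_\infty|u(p+v)-u(p)|+C\delta\min(1,|v|^{1/2})\,|u(p)|.
\]
Since $|v|_N\ge|v|/N$ and $\min(1,|v|)|v|^{-13/6}$ is integrable on $\R^2$, we get $[u/J]\le\|1/J\|_\infty+CN\delta$. Therefore
\[
V(h^*\xi)^{1/2}\le L^{13/12}\,\|J\|_\infty\big(\|1/J\|_\infty+CN\delta\big)\,V(\xi)^{1/2}.
\]
In case (a) we have $L\le1+C/N$ and $\|J-1\|_\infty+\delta\le CN^{-2}$, so the factors above are at most $1+C/N$. For (b), take $h=S_0^{\pm1}$.
\end{proof}

\section{Proof of Theorem \ref{thm.A} assuming Theorem \ref{thm.B}}\label{sec.A}

Take $N$ so large that $\kappa\le\frac1{32}$, and fix $g\in\mathcal U_N$. Put $\omega=m\times\nu$ and $\omega_n=g^n_*\omega$. Let $\mu$ be an accumulation point of the averages $\frac1n\sum_{j<n}\omega_j$. It is $g$-invariant, and all these measures project to $\nu$ on the base.

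\subsection{A zero-one law}

\begin{lemma}\label{lem.saturated}
For every saturated set $E$ and every $n\ge0$,
\begin{align}
\int V\big(\one_{(g^{-n}E)_\theta}\big)\,d\nu(\theta)&\le K16^{-n},\label{eq.decay}\\
|\omega_n(E)-\mu(E)|&\le K4^{-n},\label{eq.convergence}
\end{align}
with $K$ independent of $E$ and $n$.
\end{lemma}

\begin{proof}
Let $a_n(\theta)$ be the integrand in \eqref{eq.decay}. The functions $\xi_\theta=\one_{E_\theta}$ form an $s$-invariant family over each plaque, they satisfy $V(\xi_\theta)\le1$, and $a_n(T^{-n}\theta)=V((g^n_{T^{-n}\theta})^*\xi_\theta)$. By \ref{U2}, \ref{T2} and Theorem \ref{thm.B},
\[
\int a_n\,dm\le2^n\int a_n\circ T^{-n}\,dm\le K(2\kappa)^n\le K16^{-n}.
\]
By \ref{T1}, the family $\one_{(g^{-n}E)_\theta}$ is $s$-invariant over almost every plaque. On such a plaque $\sup a_n\le2\inf a_n$, by Lemmas \ref{lem.holonomy} and \ref{lem.distortion}(a). So \ref{T3} gives $\int a_n\,d\nu\le K\int a_n\,dm$, which proves \eqref{eq.decay}.

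Since $\nu$ is $T$-invariant, $g_*\omega=\rho\,\omega$, where $\rho(\cdot,\theta)$ is the Jacobian of $(g_{T^{-1}\theta})^{-1}$. The function $\rho(\cdot,\theta)-1$ has mean zero and $C^1$-norm at most $K$. By \eqref{eq.duality}, \eqref{eq.decay} and the Cauchy-Schwarz inequality,
\[
|\omega_{n+1}(E)-\omega_n(E)|=\Big|\int_{g^{-n}E}(\rho-1)\,d\omega\Big|\le K\int a_n^{1/2}\,d\nu\le K4^{-n}.
\]
Thus $\Pi_*\omega_n$ converges in total variation, with error at most $K4^{-n}$. The limit is $\Pi_*\mu$, because $\mu$ is a weak* limit of averages of the $\omega_n$ and $\Pi$ is continuous on an open set of full $\mu$-measure. This proves \eqref{eq.convergence}.
\end{proof}

\begin{proposition}\label{prop.zeroone}
Let $Z$ be a Borel union of strong stable leaves which is invariant under $g^k$ for some $k\ge1$. Then $\mu(Z)=\Leb(Z)\in\{0,1\}$.
\end{proposition}

\begin{proof}
The set $E=Z\cap(\T^2\times\Omega)$ is saturated, and $(g^{-kn}E)_\theta=Z_\theta$ for all $n\ge0$ and $\nu$-almost every $\theta$. Let $n\to\infty$ in Lemma \ref{lem.saturated}. From \eqref{eq.convergence} we get $\mu(Z)=\omega(Z)$. From \eqref{eq.decay} we get $V(\one_{Z_\theta})=0$, that is $m(Z_\theta)\in\{0,1\}$, for $\nu$-almost every $\theta$. Hence $\mu(Z)=\nu(F)$, where $F=\{\theta:m(Z_\theta)>0\}$.

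The fiber maps and the holonomies are diffeomorphisms, so $F$ is $T^k$-invariant and is a union of stable leaves. As $\nu$ is mixing, $\nu(F)\in\{0,1\}$. If $\mu(Z)=0$, then $m(F)=0$ by \ref{T3}, and so $\Leb(Z)=0$. If $\mu(Z)=1$, apply this to the complement of $Z$.
\end{proof}

\subsection{Center Lyapunov exponents}

For $n\in\Z$, let $\sigma_n^-(q)\le\sigma_n^+(q)$ be the singular values of $Dg^n(q)|_{E^c}$.

\begin{lemma}\label{lem.exponents}
If $\mathcal U_N$ is small enough, then on every strong unstable leaf almost every point $q$ satisfies
\[
\limsup_{n\to+\infty}\frac1n\log\sigma^-_n(q)\le-\log N+C<0,\qquad\liminf_{n\to+\infty}\frac1n\log\sigma^+_n(q)\ge\log N-C>0.
\]
In particular this holds $\Leb$-almost everywhere, and every SRB measure of $g$ is hyperbolic.
\end{lemma}

\begin{proof}
Since $\sigma_n^-\sigma_n^+\ge2^{-n}$, the first inequality implies the second. Let $\iota(x,y,\theta)=(y,x,\theta)$. From
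\begin{equation}\label{eq.inverse}
S_t^{-1}(x,y)=(y,\ 2y-x+N\sin y+t)
\end{equation}
one sees that $\iota f_N^{-1}\iota$ is the Berger-Carrasco map associated with $A^{-1}$. So we may assume that Theorem \ref{thm.B} applies to $\iota g^{-1}\iota$ as well. It is therefore enough to deduce from Theorem \ref{thm.B} the first inequality with time reversed, that is, for $\sigma^-_{-n}$ on strong stable leaves.

Consider a strong stable arc $q(\theta)=(H_{\theta_0,\theta}(p),\theta)$, $\theta\in\gamma$, where $\gamma$ has length $1$. Extend the covector $\xi_{\theta_0}=dx$ at $p$ to an $s$-invariant family. Then
\[
(g^n_{T^{-n}\theta})^*\xi_\theta=\xi_\theta\circ\big(Dg^{-n}(q(\theta))|_{E^c}\big)^{-1}
\]
has norm at most $K/\sigma^-_{-n}(q(\theta))$. Theorem \ref{thm.B} gives $\int_\gamma\sigma^-_{-n}(q(\theta))^{1/6}d\theta\le K\kappa^n$. Hence $\sum_n(2\kappa)^{-n}\sigma^-_{-n}(q(\theta))^{1/6}$ is finite for almost every $\theta$, and for such $\theta$
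\[
\limsup_{n\to+\infty}\frac1n\log\sigma^-_{-n}(q(\theta))\le6\log(2\kappa)\le-\log N+C.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

\paragraph{Ergodicity.} Let $k\ge1$, let $\phi$ be continuous and let $a\in\R$. The set where $\limsup_n\frac1n\sum_{j<n}\phi\circ g^{kj}\le a$ is a $g^k$-invariant union of strong stable leaves. By Proposition \ref{prop.zeroone} it has $\mu$-measure $0$ or $1$. So the Birkhoff limits of continuous functions are almost everywhere constant, and $\mu$ is ergodic for every $g^k$.

\paragraph{Full basin and hyperbolicity.} Let $\chi^-\le\chi^+$ be the center exponents of $\mu$, and let
\[
\mathcal R=\Big\{q\in\mathcal B(\mu):\ \lim_{n\to+\infty}\tfrac1n\log\sigma_n^\pm(q)=\chi^\pm\Big\}.
\]
This Borel set is invariant, and $\mu(\mathcal R)=1$ by the theorems of Birkhoff and Oseledets. If $q,q'$ lie on the same strong stable leaf, then differentiating \eqref{eq.equivariance} and using Lemma \ref{lem.holonomy} shows that $\log\sigma_n^\pm(q)-\log\sigma_n^\pm(q')$ stays bounded as $n\to+\infty$. Thus $\mathcal R$ is a union of strong stable leaves, and Proposition \ref{prop.zeroone} gives $\Leb(\mathcal R)=1$. In particular $\Leb(\mathcal B(\mu))=1$. Moreover, some point of $\mathcal R$ satisfies the inequalities of Lemma \ref{lem.exponents}, so $\chi^-<0<\chi^+$ and $\mu$ is hyperbolic.

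\paragraph{The SRB and Bernoulli properties.} The partially hyperbolic splitting is continuous. So, up to bounded factors, the singular values of $Dg^n(q)$ are
\[
\|Dg^n(q)|_{E^{ss}}\|,\quad\sigma_n^-(q),\quad\sigma_n^+(q),\quad\|Dg^n(q)|_{E^{uu}}\|.
\]
The logarithms of the first and the last are Birkhoff sums of continuous functions, since $E^{ss}$ and $E^{uu}$ are lines. Hence every point of $\mathcal R$ is regular for $\mu$. By Theorem \ref{thm.tsujii} the measure $\mu$ is SRB, and by Theorem \ref{thm.ledrappier} it is Bernoulli.

\paragraph{Uniqueness.} Any SRB measure is hyperbolic by Lemma \ref{lem.exponents}, so by Theorem \ref{thm.ledrappier} it is a convex combination of physical measures. The only physical measure is $\mu$, because its basin has full volume.

\paragraph{Full support.} Suppose that $\mu(O)=0$ for a nonempty open set $O$. Take a strong stable arc in $O$ whose projection avoids the countably many stable leaves that contain an iterate of a stable side of a rectangle. For some $j$, its preimage under $g^j$ projects onto an arc long enough to contain the closure of a plaque. By continuity of the strong stable foliation, $g^{-j}O$ then contains a nonempty open saturated set $E$. We have $\mu(E)=0$, while $\omega(E)>0$ since $\nu$ has full support. By \ref{U2}, $g_*\omega\ge\frac12\omega$. Together with \eqref{eq.convergence}, this gives
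\[
2^{-n}\omega(E)\le\omega_n(E)\le K4^{-n}\quad\text{for all }n\ge0,
\]
which is impossible. This completes the proof of Theorem \ref{thm.A}.\qed

\section{The standard map with a random phase}\label{sec.random}

Put $U(\xi)=V(S_0^*\xi)$. By Lemma \ref{lem.distortion}(b), $U$ and $V$ agree up to a factor $K$. The advantage of $U$ is that it contracts in a single step.

\begin{proposition}\label{prop.random}
For every object $\xi$,
\[
\frac1{2\pi}\int_0^{2\pi}U(S_t^*\xi)\,dt\le CN^{-1/6}\,U(\xi).
\]
\end{proposition}

For both kinds of objects, the proof reduces to the following lemma.

\begin{lemma}\label{lem.drift}
Let $(k,l)\in\R^2\setminus\{(0,0)\}$ and $z=N|k|$. Let $X$ be a real random variable with $\E|X|\le z$. If $k\neq0$, suppose also that
\begin{equation}\label{eq.spread}
\PP(|X-a|\le R)\le C(R/z)^{1/2}\quad\text{for all }a\in\R\text{ and }R\ge|k|.
\end{equation}
Then $\E\,W(2k+l+X,-k)\le CN^{-1/6}W(k,l)$.
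\end{lemma}

\begin{proof}
If $k=0$, then $X=0$ and $W(l,0)=N^{-1/6}W(0,l)$. Suppose that $k\ne0$, and put $k'=2k+l+X$ and $D=z+|l|$. We claim that
\begin{equation}\label{eq.smallball}
\PP(|k'|\le R)\le C(R/D)^{1/3}\quad\text{for all }R\ge|k|.
\end{equation}
We may assume that $R\le D/6$. Then $|k'|\le R$ implies $|l|\le|X|+3R\le|X|+D/2$, that is, $z+|X|\ge D/2$. By Markov's inequality this has probability at most $4z/D$. A weighted geometric mean of this bound and \eqref{eq.spread} gives $\PP(|k'|\le R)\le C(z/D)^{1/3}(R/z)^{1/3}$, which is \eqref{eq.smallball}.

We now use that $W(k',-k)$ is at most $|k|^{-1/6}$ and at most $(N|k'|)^{-1/6}$, and we split the expectation according to the size of $|k'|$.
\begin{itemize}
\item The event $|k'|\le|k|$ contributes at most $C|k|^{-1/6}(|k|/D)^{1/3}\le C(ND)^{-1/6}$, since $|k|/D\le1/N$.
\item For $i\ge0$, the event $\max(|k|,2^{-i-1}D)<|k'|\le2^{-i}D$ contributes at most $C(N2^{-i}D)^{-1/6}2^{-i/3}=C(ND)^{-1/6}2^{-i/6}$.
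\item The event $|k'|>D$ contributes at most $(ND)^{-1/6}$.
\end{itemize}
The sum is at most $C(ND)^{-1/6}$, and $D^{-1/6}\le W(k,l)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.random}]
Let $\zeta=S_0^*\xi$ and $\zeta_t=S_t^*\xi$. Since $S_t(x,y)=S_0(x,y-t)$, the object $\zeta_t$ is the translate of $\zeta$ by $(0,t)$. We must show that the average of $V(S_0^*\zeta_t)$ is at most $CN^{-1/6}V(\zeta)$.

\medskip\noindent\emph{Covectors.} Let $\zeta=k\,dx+l\,dy$ be based at $(x,y)$. Then $\zeta_t$ is based at $(x,y+t)$, whose preimage under $S_0$ has first coordinate $y+t$ by \eqref{eq.inverse}. So
\[
V(S_0^*\zeta_t)=W(2k+l+X,-k),\qquad X=Nk\cos(y+t).
\]
Here $|X|\le z$. The preimage under the cosine of an interval of length $\varepsilon$ has measure at most $C\varepsilon^{1/2}$ in the circle, which gives \eqref{eq.spread}. Lemma \ref{lem.drift} applies.

\medskip\noindent\emph{Functions.} For $k\in\Z$ write $\psi_k(x)=e^{iNk\sin x}=\sum_jc_j(k)e^{ijx}$. Then
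\[
S_0^*e^{i(kx+ly)}=\sum_jc_j(k)\,e^{i((2k+l+j)x-ky)},
\]
so the Fourier coefficient of $S_0^*\zeta_t$ at $(k',-k)$ is $\sum_lc_{k'-2k-l}(k)\,\hat\zeta(k,l)\,e^{-ilt}$. Parseval's formula in $t$ gives
\[
\frac1{2\pi}\int_0^{2\pi}V(S_0^*\zeta_t)\,dt=\sum_{k,l}|\hat\zeta(k,l)|^2\ \E\,W(2k+l+X_k,-k),
\]
where $X_k$ has the law $\PP(X_k=j)=|c_j(k)|^2$. This is a probability because $|\psi_k|=1$. The term $(k,l)=(0,0)$ vanishes, and it remains to check the hypotheses of Lemma \ref{lem.drift}.

First, $\E X_k^2=\frac1{2\pi}\int_0^{2\pi}|\psi_k'|^2dx\le z^2$. Next, let $k\neq0$. For $0<|s|\le1$,
\[
\big|\E\,e^{isX_k}\big|=\Big|\frac1{2\pi}\int_0^{2\pi}\psi_k(x+s)\overline{\psi_k(x)}\,dx\Big|=\Big|\frac1{2\pi}\int_0^{2\pi}e^{2iNk\sin(s/2)\cos x}\,dx\Big|\le C|zs|^{-1/2},
\]
by the stationary phase bound $|\int_0^{2\pi}e^{ir\cos x}dx|\le C|r|^{-1/2}$. The function
\[
\Phi(v)=\int_{-1}^1(1-|s|)e^{isv}\,ds=\Big(\frac{\sin(v/2)}{v/2}\Big)^2
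\]
is nonnegative, and it is at least $\frac12$ on $[-1,1]$. Hence, for $R\ge|k|\ge1$,
\[
\PP(|X_k-a|\le R)\le2\,\E\,\Phi\Big(\frac{X_k-a}R\Big)\le2\int_{-1}^1\big|\E\,e^{isX_k/R}\big|\,ds\le C(R/z)^{1/2}.
\]
This is \eqref{eq.spread}.
\end{proof}

\section{Proof of Theorem \ref{thm.B}}\label{sec.B}

We first transfer Lemma \ref{lem.distortion}(a) from $V$ to $U$. If $h=\id+\eta$ with $\|\eta\|_{C^{3/2}}\le1$, then
\[
S_t^{-1}hS_t-\id=\int_0^1DS_t^{-1}(S_t+s\,\eta\circ S_t)\cdot(\eta\circ S_t)\,ds.
\]
The derivatives of $S_t^{\pm1}$ of orders one to three are bounded by $CN$, so
\begin{equation}\label{eq.conjugation}
\|S_t^{-1}hS_t-\id\|_{C^{3/2}}\le N^C\|h-\id\|_{C^{3/2}}.
\end{equation}
Since $U(h^*\xi)=V\big((S_0^{-1}hS_0)^*S_0^*\xi\big)$, Lemma \ref{lem.distortion}(a) gives
\begin{equation}\label{eq.distortionU}
U(h^*\xi)\le2U(\xi)\quad\text{whenever}\quad\|h-\id\|_{C^{3/2}}\le\lambda^{N/4}.
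\end{equation}

\begin{lemma}\label{lem.onestep}
For every $s$-invariant family over a stable arc $\gamma$ of length at least $1$,
\[
\int_\gamma U\big(g_{T^{-1}\theta}^*\,\xi_\theta\big)\,d\theta\le C_1N^{-1/6}\int_\gamma U(\xi_\theta)\,d\theta,
\]
where $C_1$ depends only on $A$.
\end{lemma}

\begin{proof}
Cutting $\gamma$ into pieces, we may assume that its length lies in $[1,2]$. Fix $\theta_0\in\gamma$. For $\theta\in\gamma$ put $t=t(\theta)=\tau(T^{-1}\theta)$ and write
\[
H_{\theta,\theta_0}\circ g_{T^{-1}\theta}=S_t\circ h_1\circ h_2,\qquad h_1=S_t^{-1}H_{\theta,\theta_0}S_t,\qquad h_2=S_t^{-1}g_{T^{-1}\theta}.
\]
Both $h_1$ and $h_2$ are within $\lambda^{N/4}$ of the identity in the $C^{3/2}$-norm: the first by Lemma \ref{lem.holonomy} and \eqref{eq.conjugation}, the second by \ref{U3}. As $\xi_\theta=H^*_{\theta,\theta_0}\xi_{\theta_0}$, two applications of \eqref{eq.distortionU} give
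\[
U\big(g_{T^{-1}\theta}^*\,\xi_\theta\big)=U\big(h_2^*h_1^*S_t^*\xi_{\theta_0}\big)\le4\,U\big(S_{t(\theta)}^*\xi_{\theta_0}\big).
\]
By \ref{U4}, $t(\theta)$ moves monotonically with speed in $[v/2,2v]$, where $v=b\lambda^{-N}\ge1$. It therefore passes through each point of the circle at most $4v/2\pi+1\le2v$ times, and it sends $d\theta$ to a measure bounded by $4\,dt$. By Proposition \ref{prop.random},
\[
\int_\gamma U\big(g_{T^{-1}\theta}^*\,\xi_\theta\big)\,d\theta\le16\int_0^{2\pi}U(S_t^*\xi_{\theta_0})\,dt\le C_1N^{-1/6}U(\xi_{\theta_0}).
\]
Now average over $\theta_0\in\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Extending the arc, and extending the family by holonomy, we may assume that $\gamma$ has length $1$. The objects $\xi^n_\theta=(g^n_\theta)^*\xi_{T^n\theta}$ form an $s$-invariant family over $T^{-n}\gamma$, and $\xi^{n+1}_{T^{-1}\theta}=g^*_{T^{-1}\theta}\,\xi^n_\theta$. Put $M_n=\int_{T^{-n}\gamma}U(\xi^n_\theta)\,d\theta$. The upper bound in \ref{U1} and Lemma \ref{lem.onestep} give
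\[
M_{n+1}\le2\lambda^{-2N}C_1N^{-1/6}M_n.
\]
The lower bound in \ref{U1} then gives
\[
\int_\gamma U\big(\xi^n_{T^{-n}\theta}\big)\,d\theta\le(2\lambda^{2N})^nM_n\le(4C_1N^{-1/6})^nM_0.
\]
Finally, $M_0\le2U(\xi_{\theta_0})$ by Lemma \ref{lem.holonomy} and \eqref{eq.distortionU}. Since $U$ and $V$ agree up to a factor $K$, the theorem holds with $C_0=4C_1$.
\end{proof}

\appendix
\section{Appendix: regularity of stable holonomies}

\begin{proof}[Proof of Lemma \ref{lem.holonomy}]
We use the usual approximations $H_n=(g^n_{\theta'})^{-1}\circ g^n_\theta$, with $H_0=\id$. Write $\theta_n=T^n\theta$ and $\theta'_n=T^n\theta'$. By \ref{U1} these points are joined by a stable arc of length at most $(2\lambda^{2N})^nd$. So $g^n_\theta(p)$ and $g^n_{\theta'}(H_{\theta,\theta'}(p))$ are at distance at most $K(2\lambda^{2N})^n$. The map $(g^n_{\theta'})^{-1}$ is $(2N)^n$-Lipschitz, hence $H_n\to H_{\theta,\theta'}$ uniformly.

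Lift the fiber maps to $\R^2$, continuously along each of these arcs. By \ref{U4},
\[
\|g_{\theta_n}-g_{\theta'_n}\|_{C^1}\le2\lambda^N(2\lambda^{2N})^nd\le2\lambda^{N(n+1)}d.
\]
With $F=(g^{n+1}_{\theta'})^{-1}$ and $G=g^n_\theta$ we have
\[
\Delta_n:=H_{n+1}-H_n=F\circ g_{\theta_n}\circ G-F\circ g_{\theta'_n}\circ G.
\]
By \ref{U2} and the chain rule, the first and second derivatives of $F$, $G$, $H_n$ and $H_{n+1}$ are bounded by $N^{C(n+1)}$. Therefore
\[
\|\Delta_n\|_{C^1}\le(N^C\lambda^N)^{n+1}d\qquad\text{and}\qquad\|\Delta_n\|_{C^2}\le N^{C(n+1)}.
\]
The interpolation inequality $\|\Delta\|_{C^{3/2}}\le C\|\Delta\|_{C^1}^{1/2}\|\Delta\|_{C^2}^{1/2}$ now yields, for large $N$,
\[
\|H_{\theta,\theta'}-\id\|_{C^{3/2}}\le\sum_{n\ge0}\|\Delta_n\|_{C^{3/2}}\le d^{1/2}\sum_{n\ge0}(N^C\lambda^{N/2})^{n+1}\le\lambda^{N/3}d^{1/2}.\qedhere
\]
\end{proof}

\end{document}
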